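# A BASIS THEOREM FOR THE HOMOTOPY COHERENT KHOVANOV–LAUDA–ROUQUIER 2-CATEGORY

Claude

*Autonomous unpublished manuscript*

**Abstract –** Rouquier's Kac–Moody 2-category is obtained from the KLR algebras by adjoining adjoints and inverting some 2-cells. When both steps are performed in ∞-categories, the 2-cells between two 1-cells form a complex, whose homology in degree zero is the usual space of 2-cells. For every symmetrizable Cartan datum and every commutative ground ring, we prove that these complexes are free over the algebra of closed 2-cells, with Khovanov and Lauda's diagrams as a basis. This extends non-degeneracy to all homological degrees. In symmetric type, for geometric parameters over $\mathbb C$, we show that the Euler characteristic of the algebra of closed 2-cells is the inverse of the principally specialized Weyl denominator. It follows that the higher homology does not vanish.

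**M.S.C. 2020 –** 17B37, 18N25, 18N65, 16E35.

## Introduction

Khovanov and Lauda [KL3] and Rouquier [R1] attached to a symmetrizable Kac–Moody algebra $\mathfrak g$ a linear 2-category $\mathcal U$, given by generators and relations. Its spaces of 2-cells are spanned, over the algebra $\Lambda$ of bubbles, by explicit sets $\mathcal B_{u,w,\lambda}$ of dotted diagrams. The calculus is *non-degenerate* when $\Lambda$ is a polynomial algebra and these sets are bases. The spaces of 2-cells of $\mathcal U$ are the degree zero homology of complexes, which appear when Rouquier's presentation is read up to coherent homotopy. The purpose of this paper is to prove non-degeneracy for these complexes.

**Non-degeneracy and categorification of quantum groups.** Khovanov and Lauda proved non-degeneracy for $\mathfrak{sl}_n$, and showed that it identifies the Grothendieck ring of $\mathcal U$ with the modified quantum group. Dupont [Du] treated the simply-laced case over a field, by rewriting modulo isotopies. Webster [W] proved it in all symmetrizable types, and Brundan, Wang and Webster [BWW] gave another proof. These results concern homological degree zero. We use Webster's theorem as an input.

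**Coherent 2-representations.** Suppose that the KLR algebras act coherently on a stable ∞-category, that the functors $E_i$ have right adjoints, and that Rouquier's commutation maps are invertible. The natural operations between composites of the $E_i$ and their adjoints then form a complex $\mathbf D_\lambda(u,w)$, the complex of 2-cells of a universal 2-category $\mathbf D$. Its degree zero homology is the space of 2-cells of $\mathcal U$. A basis theorem for $\mathcal U$ gives by itself no control of the other degrees, since a derived localization may create homology [NR, Dw]. We call $B_\lambda=\mathbf D_\lambda(1,1)$ the *derived bubble algebra*, and we prove:

> **Theorem 4.1.1.** *For every symmetrizable Cartan datum and every commutative ring, $\mathbf D_\lambda(u,w)$ is a free $B_\lambda$-module with basis $\mathcal B_{u,w,\lambda}$.*

Thus every higher 2-cell is uniquely a combination of Khovanov and Lauda's diagrams, with closed 2-cells as coefficients. In degree zero, this is the basis theorem of [Du] and [W].

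**Adjoints and standard modules.** We first show that adjoining the adjoints creates no higher homology. Free adjoints are described in [DPP] for categories, and in [RR, Ab] for higher categories; here we use a direct argument by Artin gluing. The resulting linear category has a triangular basis. We filter its modules by standard modules, as is done for linear Reedy categories in [DS, DLL]. The main step is a recursion showing that the standard modules which occur in the module of all cap diagrams become, after localization, colimits of shifts of the unit.

**The derived bubble algebra.** The strongest conceivable form of non-degeneracy would be $B_\lambda\simeq\Lambda$, that is $\mathbf D\simeq\mathcal U$. This is false:

> **Theorem 5.1.1.** *In symmetric type, for geometric parameters over $\mathbb C$, the graded Euler characteristic of $B_\lambda$ is $\prod_{\alpha>0}(1-q^{2\operatorname{ht}\alpha})^{-\operatorname{mult}\alpha}$. The algebra $B_\lambda$ has non-zero homology in some positive degree.*

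Theorem 4.1.1 reduces the homology of $\mathbf D$ to that of $B_\lambda$. We do not determine the individual groups $H_n(B_\lambda)$ for $n>0$.

**Organization of the paper.** Section 1 recalls $\mathcal U$ and defines $\mathbf D$. Section 2 computes the 2-cells obtained by adjoining adjoints. Section 3 studies standard modules. The two theorems are proved in Sections 4 and 5.

## 1. Preliminaries

### 1.1. The 2-category $\mathcal U$

**1.1.1. The KLR category.** We fix a commutative ring $\mathbb K$ and a symmetrizable generalized Cartan matrix $(a_{ij})$ on a finite non-empty set $I$, with symmetrizers $d_i$. We fix a realization with independent simple roots $\alpha_i$, independent coroots $h_i$ and weight lattice $X$. We write $(\alpha_i,\alpha_j)=d_ia_{ij}$ and $\lambda_i=\langle h_i,\lambda\rangle$.

Set $Q_{ii}=0$. For $i\ne j$, choose polynomials $Q_{ij}(s,t)=Q_{ji}(t,s)$ in which $s^{-a_{ij}}$ has an invertible coefficient. We require them to be homogeneous of degree $-2(\alpha_i,\alpha_j)$ for $\deg s=2d_i$ and $\deg t=2d_j$.

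The $\mathbb K$-linear monoidal category $\mathcal H$ is generated by objects $E_i$, dots $x:E_i\to E_i$ and crossings $\tau:E_iE_j\to E_jE_i$. With strands numbered from the left, its relations on $E_iE_j$ and $E_iE_jE_k$ are
$$\tau x_1-x_2\tau=x_1\tau-\tau x_2=\delta_{ij},\qquad \tau^2=Q_{ij}(x_1,x_2),$$
$$\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=\delta_{ik}\frac{Q_{ij}(x_1,x_2)-Q_{ij}(x_3,x_2)}{x_1-x_3}.$$
Its morphism spaces have a basis consisting of one reduced diagram for each colour-preserving permutation, decorated with arbitrary dots [KL1, Theorem 2.5], [R1, Theorem 3.7].

**1.1.2. Rouquier's presentation.** Let $\mathcal A$ be obtained from $\mathcal H$ by adjoining right duals $F_i$, with units $\eta:1\to F_iE_i$ and counits $\varepsilon:E_iF_i\to1$. Its objects are the *words* in the letters $E_i$ and $F_i$, which have weights $\alpha_i$ and $-\alpha_i$. Dots and crossings on the $F_i$ are defined as mates. So is
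$$\sigma=(F_iE_j\varepsilon)(F_i\tau F_i)(\eta E_jF_i):E_jF_i\to F_iE_j .$$
If $y$ is the dot on either strand of $\sigma$, the first relation of $\mathcal H$ gives
$$y\sigma-\sigma y=\delta_{ij}\,\eta\varepsilon.\tag{1}$$
For $\lambda\in X$, set $\rho_{ij,\lambda}=\sigma$ if $i\ne j$. Let $\rho_{ii,\lambda}$ be
$$\big(\sigma,(\varepsilon x^n)_{0\le n<\lambda_i}\big):E_iF_i\to F_iE_i\oplus1^{\lambda_i}\quad\text{if }\lambda_i\ge0,$$
$$\big(\sigma,(x^n\eta)_{0\le n<-\lambda_i}\big):E_iF_i\oplus1^{-\lambda_i}\to F_iE_i\quad\text{if }\lambda_i\le0.$$
Let $\mathcal U_\lambda$ be obtained from $\mathcal A$ by inverting the morphisms
$$u\,\rho_{ij,\lambda+\operatorname{wt}v}\,v\qquad(u,v\text{ words},\ i,j\in I).\tag{2}$$
It is the category of words and 2-cells of $\mathcal U$ with rightmost region $\lambda$.

By [B, Main Theorem], this is Khovanov and Lauda's 2-category. In particular, $F_i$ is also left adjoint to $E_i$ in $\mathcal U$, with a counit $\varepsilon':F_iE_i\to1$. The *internal* degrees of $x,\tau,\sigma$ are $2d_i$, $-(\alpha_i,\alpha_j)$ and $0$. At weight $\lambda$, the 2-cells $\eta$ and $\varepsilon'$ have degree $d_i(1+\lambda_i)$, and $\varepsilon$ has degree $d_i(1-\lambda_i)$.

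**1.1.3. Matchings.** A *matching* of $(u,w)$ pairs off the letters of $u$, placed at the bottom, and of $w$, placed at the top. A *through strand* joins equal letters of $u$ and $w$. A *cap* joins letters $E_i,F_i$ of $u$, and a *cup* joins such letters of $w$. A cap is *rightward* if its letters occur in the order $E,F$, and *leftward* otherwise. A cup is rightward if they occur in the order $F,E$. A diagram is *reduced* if it has no closed component, no strand crosses itself, and two strands cross at most once.

Choose a reduced diagram for each matching, and a point on each of its strands. Let $\mathcal B_{u,w,\lambda}$ be the set of diagrams obtained by placing any numbers of dots at these points.

**1.1.4. Theorem** ([W, Theorem A]). *The algebra $\Lambda=\mathcal U_\lambda(1,1)$ is polynomial on generators of degrees $2nd_i$, for $i\in I$ and $n\ge1$. For any of the above choices, $\mathcal B_{u,w,\lambda}$ is a $\Lambda$-basis of $\mathcal U_\lambda(u,w)$.*

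The reference assumes the $d_i$ invertible, and the general case follows. Indeed, the diagrams span over every ring [BE, Theorem 8.1]. The universal ring for the coefficients of the $Q_{ij}$ is a domain of characteristic zero, so they are independent over it. One then changes the base ring. Note that $\mathcal U_\lambda(u,w)$ is free of finite rank in each internal degree.

### 1.2. The 2-category $\mathbf D$

**1.2.1. Conventions.** We work in the ∞-category $\mathrm{Pr}$ of presentable stable $\mathbb K$-linear ∞-categories and colimit-preserving functors [L]. For a linear category $\mathcal C$, we write $D(\mathcal C)$ for the derived ∞-category of right modules, and we identify objects of $\mathcal C$ with representable modules. Indexing is homological, and tensor products are derived. The localizing subcategory generated by a family $S$ is denoted by $\langle S\rangle$. Day convolution, written as juxtaposition, makes $\mathbf H=D(\mathcal H)$ an algebra in $\mathrm{Pr}$.

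**1.2.2. Adjoining adjoints.** An $\mathbf H$-module is *adjointable* if each $E_i$ has a colimit-preserving right adjoint $F_i$. An $\mathbf H$-linear functor between such modules is *adjointable* if it commutes with the $F_i$ through the mates.

Having a right dual is a property [RV], so there is an initial $\mathbf H$-algebra $\mathbf A$ in which the $E_i$ have right duals. It is the pushout along the map from the free algebra on the $E_i$ to the free algebra on right dualizable $E_i$. This pushout can be formed among compactly generated categories, and the words are compact generators.

Apply the universal property to the endomorphism algebras of categories, of functors and of arrow categories. It shows that $\mathbf A$-modules are the adjointable $\mathbf H$-modules, and that $\mathbf A$-linear functors are the adjointable functors. It also shows that $\mathbf H$-linear transformations between such functors are $\mathbf A$-linear. Hence:

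$(\ast)$ *Adjointable functors out of $\mathbf A$, and $\mathbf H$-linear transformations between them, are determined by their values at $1$. Such a transformation is invertible if it is invertible at $1$.*

**1.2.3. Inverting the commutation maps.** A *coherent 2-representation* is an adjointable module $V=\prod_{\mu\in X}V_\mu$ such that $E_iV_\mu\subset V_{\mu+\alpha_i}$ and each $\rho_{ij,\mu}$ is invertible on $V_\mu$.

Let $\mathbf K_\lambda\subset\mathbf A$ be generated by the cones of the morphisms (2), and set $\mathbf D_\lambda=\mathbf A/\mathbf K_\lambda$. We identify $\mathbf D_\lambda$ with the subcategory of *local* objects, those right orthogonal to $\mathbf K_\lambda$. The localization functor $L_\lambda$ preserves colimits, because these cones are compact.

For every word $w$, we have $w\mathbf K_\lambda\subset\mathbf K_\lambda$ and $\mathbf K_{\lambda+\operatorname{wt}w}\,w\subset\mathbf K_\lambda$. So the $\mathbf D_\lambda$ assemble into a 2-category $\mathbf D$. By $(\ast)$, $\mathbf D_\lambda$ is the free coherent 2-representation on one object of weight $\lambda$. We write $\mathbf D_\lambda(u,w)$ for the complex of morphisms $L_\lambda u\to L_\lambda w$. The algebra $B_\lambda=\mathbf D_\lambda(1,1)$ acts on it in the rightmost region.

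## 2. Adjoining adjoints to the KLR category

### 2.1. A recursion for 2-cells

For a word $u$ and $M\in\mathbf A$, let $\Gamma_u(M)\in\mathbf H$ be given by $z\mapsto\mathbf A(zu,M)$. The functor $\Gamma_u$ is right adjoint to $G\mapsto Gu$, so it is lax $\mathbf H$-linear. It satisfies $\Gamma_u(F_jM)=\operatorname{Res}_j\Gamma_u(M)$, where $\operatorname{Res}_jG=G(E_j-)$. The counit $\varepsilon$ defines a triangle
$$\Gamma_u(M)E_i\longrightarrow\Gamma_{F_iu}(M)\longrightarrow\Theta_{i,u}(M).\tag{3}$$

**2.1.1. Lemma.** *Let $V$ be adjointable, let $\iota:V\to\mathbf A$ be $\mathbf H$-linear, and let $v\in V$ satisfy $\iota v\simeq1$. Let $\pi:\mathbf A\to V$ be the adjointable functor with $\pi1=v$. There is an $\mathbf H$-linear transformation $c:\iota\pi\to\mathrm{id}$ invertible at $1$. If $n:\mathrm{id}\to\pi\iota$ is $\mathbf H$-linear, and if $n_v$ and $(c\iota)(\iota n)$ are invertible, then $\pi$ is right adjoint to $\iota$.*

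*Proof.* Consider the $\mathbf H$-module of triples $(a\in V,\ M\in\mathbf A,\ \iota a\to M)$. It is adjointable: $F_i$ sends a triple to $(F_ia,\ F_iM,\ \iota F_ia\to F_i\iota a\to F_iM)$. Both projections are adjointable. The adjointable functor sending $1$ to $(v,1,\iota v\simeq1)$ therefore has components $\pi$ and $\mathrm{id}$, which gives $c$.

The composite $(\pi c)(n\pi)$ is invertible at $1$, hence invertible by $(\ast)$. Both triangle composites being invertible, we have an adjunction. ∎

**2.1.2. Proposition.** *The functors $\Gamma_1$ and $\Theta_{i,u}$ are $\mathbf H$-linear. Moreover, $\Gamma_1(1)=1$ and $\Theta_{i,u}(1)=0$.*

*Proof.* For $\Gamma_1$, take $V=\mathbf H$ and $v=1$ in Lemma 2.1.1. The $\mathbf H$-linear functor $\pi\iota$ fixes $1$, so it is the identity, and this gives $n$.

For $\Theta_{i,u}$, let $V$ be the $\mathbf H$-module obtained from $\mathbf A$ by freely adjoining an object $s$ and a morphism $e:E_is\to u$. This is the lax pushout of the functors $G\mapsto GE_i$ and $G\mapsto Gu$ out of $\mathbf H$. Passing to right adjoints identifies $V$ with the category of triples
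$$(G\in\mathbf H,\ M\in\mathbf A,\ \varphi:\Gamma_u(M)E_i\to G).$$
Let $j:\mathbf A\to V$ be the structural functor. The objects $zs$ and $j(w)$ are compact generators, and the $E_k$ preserve them. So $V$ is adjointable.

Define $\iota$ by $\iota j=\mathrm{id}$, $\iota s=F_iu$ and $\iota e=\varepsilon u$, and take $v=j(1)$. The right adjoint $p$ of $j$ is the projection onto $M$. It is the $\mathbf H$-linear functor that is the identity on $\mathbf A$ and kills $s$. It commutes with the $F_k$ because $j$ commutes with the $E_k$. Thus $p\pi\simeq\mathrm{id}$ by $(\ast)$.

The counit $jp\to\mathrm{id}$ now gives $n:j\simeq jp\pi\to\pi=\pi\iota j$, invertible at $1$. We extend $n$ to $V$ by taking for $n_s:s\to\pi(F_iu)\simeq F_i\pi(u)$ the mate of $E_is\to j(u)\to\pi(u)$.

Set $\theta=(c\iota)(\iota n)$. Its restriction along $j$ is invertible by $(\ast)$. Naturality with respect to $e$ gives $\theta_s\simeq F_i\theta_{j(u)}$, so $\theta$ is invertible. By the lemma, the right adjoint of $\iota$ is $\mathbf H$-linear and sends $1$ to $j(1)$.

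This right adjoint sends $M$ to $(\Gamma_{F_iu}(M),M,\varphi)$, with $\varphi$ the first map of (3). Finally, $(G,M,\varphi)\mapsto\operatorname{cone}\varphi$ is the $\mathbf H$-linear functor that kills $j(\mathbf A)$ and sends $s$ to $1$. Composing the two functors gives $\Theta_{i,u}$. ∎

### 2.2. A basis of admissible diagrams

A matching of $(u,w)$ is *admissible* if its caps and cups are rightward, and no two through strands occur in the order $F,E$ in $u$ and $E,F$ in $w$.

**2.2.1. Theorem.** *We have $\mathbf A\simeq D(\mathcal A)$, and $\mathcal A\to\mathcal U_\lambda$ is faithful. Every admissible matching has a reduced diagram in $\mathcal A$. Any choice of such diagrams and of positions for the dots gives a $\mathbb K$-basis of $\mathcal A(u,w)$.*

*Proof.* We first show that $\mathbf A(u,w)$ is concentrated in degree zero, with a basis of this form for one choice. The basis of $\mathcal H$ gives
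$$(E_jG)(z)=\bigoplus_e G(z\setminus e)\otimes\mathbb K[x],$$
where $e$ runs over the letters $E_j$ of $z$, and the summand is obtained by moving $e$ to the left end. The same holds for $GE_j$, with $e$ moved to the right end. In particular, there is a triangle
$$(\operatorname{Res}_jG)E_i\to\operatorname{Res}_j(GE_i)\to\delta_{ij}\,G\otimes\mathbb K[x].\tag{4}$$
We argue by induction on the number of letters $F$ in the source, and then on the length of the target.

Suppose the source has no $F$. We have $\Gamma_1(1)=1$, $\Gamma_1(E_jw)=E_j\Gamma_1(w)$ and $\Gamma_1(F_jw)=\operatorname{Res}_j\Gamma_1(w)$. Admissible matchings obey the same recursion. An initial $E_j$ of the target lies on a through strand. Bending an initial $F_j$ down to the source is a bijection on admissible matchings.

Now let the source be $zF_iu$, with $z$ a word in the $E_k$. The first term of (3), evaluated at $z$, has a basis indexed by the dotted admissible matchings in which this $F_i$ is capped. We show that $\Theta(w)(z)$, where $\Theta=\Theta_{i,u}$, has a basis indexed by those in which it lies on a through strand.

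- There are none for the empty target, and $\Theta(1)=0$.
- For the target $E_jw$, admissibility forces the initial $E_j$ to come from $z$. Accordingly, $\Theta(E_jw)=E_j\Theta(w)$.
- For the target $F_jw$, the triangles (3) and (4) give a triangle
$$\delta_{ij}\,\Gamma_u(w)\otimes\mathbb K[x]\to\Theta(F_jw)\to\operatorname{Res}_j\Theta(w).$$
Its first term accounts for the matchings joining $F_i$ to this $F_j$, and its last term for the others.

Each step bends a strand, or adds one that crosses the other strands at most once. So the diagrams are reduced.

Hence $\mathbf A$ is the derived category of an ordinary monoidal category. Ordinary linear monoidal categories form a full subcategory of the $D(\mathbb K)$-enriched ones, so this category has the universal property of $\mathcal A$. Its basis maps into a basis of Theorem 1.1.4, which proves faithfulness.

Any other choice also maps into a $\mathbb K$-basis of $\mathcal U_\lambda(u,w)$. It therefore spans a direct summand of $\mathcal A(u,w)$, of the same finite rank in each internal degree, and so it is a basis. ∎

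## 3. Standard modules

### 3.1. The rank filtration

**3.1.1. Triangular bases.** The *pattern* of a word is its sequence of symbols $E$ and $F$. A *block* is a maximal run of one symbol. The *rank* $r(w)$ is the pair formed by the length of $w$ and the number of pairs of letters in the order $F,E$. Ranks are ordered lexicographically.

An admissible matching of $(v,w)$ without caps satisfies $r(v)\le r(w)$. Equality holds exactly when it is *straight*, that is when it only permutes letters within blocks. The dotted straight diagrams span a subcategory $\mathcal R$ of $\mathcal A$. Its morphism spaces are tensor products, over the blocks, of those of $\mathcal H$ and of their mates.

A *shuffle* $G:v\to w$ is a reduced admissible diagram without caps, dotted only on its cups, in which strands starting in the same block of $v$ do not cross. We fix one for each such dotted matching. For each set $c$ of dotted rightward caps on $u$, we fix a reduced diagram $D_c:u\to u\setminus c$ whose through strands are undotted and do not cross each other. By Theorem 2.2.1, the composites
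$$G\circ h\circ D_c,\qquad h\text{ in the basis of }\mathcal R(u\setminus c,v),\tag{5}$$
form a basis of $\mathcal A(u,w)$.

For an $\mathcal A$-module $M$, let $M_{\le r}$ and $M_{<r}$ be the submodules generated by the values of $M$ on words of rank $\le r$ and $<r$. Set $\overline M(v)=M(v)/M_{<r(v)}(v)$. The *standard module* $\Delta_w$ is the quotient of $\mathcal A(-,w)$ by its *lower part* $\mathcal A(-,w)_{<r(w)}$.

**3.1.2. Lemma.** *Let subsets $T(v)\subset M(v)$ be given.*

**i)** *If each $T(v)$ spans $\overline M(v)$, then $M_{\le r}(u)$ is spanned by the $t\circ D_c$ with $t\in T(u\setminus c)$ and $r(u\setminus c)\le r$.*

**ii)** *Suppose that, for every $u$, the $t\circ D_c$ form a basis of $M(u)$. Then $T(v)$ is a basis of $\overline M(v)$, and $M_{\le r}/M_{<r}\simeq\overline M\otimes_{\mathcal R}\Delta$, the tensor product being taken over the words of rank $r$.*

*Proof.* By (5), $M_{\le r}(u)$ is spanned by elements $m\circ D_c$ with $m\in M(u\setminus c)$ and $r(u\setminus c)\le r$. Write $m$ as a combination of $T(u\setminus c)$ plus an element of $M_{<r(u\setminus c)}$. Then **i)** follows by induction on $r$.

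Under the hypothesis of **ii)**, the set $T(v)$ spans $\overline M(v)$, since the basis elements with $c\ne\emptyset$ lie in $M_{<r(v)}$. So **i)** gives bases of all the $M_{\le r}$. For representable modules, this yields
$$\Delta_w(u)=\bigoplus_c\mathcal R(u\setminus c,w)\,D_c,$$
which is a free $\mathcal R$-module in the variable $w$. The natural map $\overline M\otimes_{\mathcal R}\Delta\to M_{\le r}/M_{<r}$ then sends a basis to a basis. ∎

If the $T(v)$ consist of the $G\circ h$, for a family of elements $G\in M(v_G)$, the subquotients are direct sums of the $\Delta_{v_G}$. In particular, $\mathcal A(-,w)$ is filtered with one summand $\Delta_v$ for each shuffle $v\to w$.

### 3.2. Products of standard modules

**3.2.1. Lemma.** *If $w_1$ ends with an $E$ and $w_2$ begins with an $F$, then $\Delta_{w_1}\Delta_{w_2}\simeq\Delta_{w_1w_2}$ in $\mathbf A$.*

*Proof.* We start with arbitrary words. Let $T(u;v_1,v_2)$ contain one reduced diagram for each dotted admissible matching of $(u,v_1v_2)$ with the following two properties, for $s=1,2$:

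- no cup has both ends on $v_s$;
- a strand ending at an $E$ of $v_s$ never crosses one ending at an $F$ of $v_s$.

We claim that the composites
$$(G_1G_2)\circ t,\qquad G_s:v_s\to w_s\text{ shuffles},\quad t\in T(u;v_1,v_2),\tag{6}$$
form a basis of $\mathcal A(u,w_1w_2)$.

Take an admissible matching of $(u,w_1w_2)$, and consider the strands with exactly one end on $w_s$. Reorder these ends so that no two of the strands cross. This defines a word $v'_s$ and a matching of $(v'_s,w_s)$ without caps.

The cups from $w_1$ to $w_2$ contribute letters $F$ at the right end of $v'_1$, and letters $E$ at the left end of $v'_2$. A forbidden pair would therefore consist of through strands of the original matching, so the new matching is admissible. Factor it as a straight matching followed by a shuffle $G_s:v_s\to w_s$.

The cups from $w_1$ to $w_2$ lie in one block of $v_1$ and in one block of $v_2$, so neither shuffle changes their relative order. The two factorizations are thus independent, and what remains lies in $T(u;v_1,v_2)$. This construction is inverse to composition, and each pair of strands crosses in at most one factor. The claim follows from Theorem 2.2.1.

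We next show, by induction on the two ranks, that $\Delta_{w_1}\Delta_{w_2}$ is concentrated in degree zero. It is connective. Its $H_0$ is the quotient of $\mathcal A(-,w_1w_2)$ by the lower parts of the two factors, so it is spanned by $T(-;w_1,w_2)$.

The fibre $Y$ of $w_1w_2\to\Delta_{w_1}\Delta_{w_2}$ is finitely filtered, with one summand $\Delta_{v_1}\Delta_{v_2}$ for each pair $(G_1,G_2)\ne(\mathrm{id},\mathrm{id})$. By induction, $Y$ is concentrated in degree zero. Moreover, $Y(u)$ is spanned by elements that map to distinct members of the basis (6). So $Y\to w_1w_2$ is injective. Hence $\Delta_{w_1}\Delta_{w_2}$ is a module with basis $T(-;w_1,w_2)$.

Finally, let $w_1$ end with an $E$ and $w_2$ begin with an $F$. A cup from $w_1$ to $w_2$ would cross the strand ending at that $E$, which is excluded. The strands ending at these two letters do not cross, by admissibility. So the through strands keep their pattern, and $T(u;w_1,w_2)$ is a basis of $\Delta_{w_1w_2}(u)$. ∎

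A *peak* is a word $fe$, where $f$ and $e$ are non-empty words in the $F_i$ and in the $E_i$ respectively. For a set $S$ of letters of $f$ or of $e$, we write $f_S$ or $e_S$ for the corresponding subword, and $S'$ for the complement.

**3.2.2. Lemma.** *Let $fe$ be a peak.*

**i)** *The module $\Delta_{fe}E_j$ is filtered, with one summand $\Delta_{f_{S'}E_jf_Se}$ for each set $S$ of letters of $f$.*

**ii)** *The module $F_j\Delta_{fe}$ is filtered, with one summand $\Delta_{fe_SF_je_{S'}}$ for each set $S$ of letters of $e$.*

*In both cases, the top quotient corresponds to $S=\emptyset$.*

*Proof.* By adjunction, $(\Delta_{fe}E_j)(u)=\Delta_{fe}(uF_j)$. In a basis diagram of this space, the last $F_j$ is capped, since $fe$ ends with an $E$. Bend it to the top. We obtain the admissible matchings of $(u,feE_j)$ without cups in which the only through $E$-strand that may cross a through $F$-strand is the one ending at the last letter.

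Let $S$ be the set of $F$-strands that it crosses. These matchings factor uniquely as $G_S\circ h\circ D_c$, where $G_S:f_{S'}E_jf_Se\to feE_j$ is the evident shuffle. By Theorem 2.2.1, we may use these reduced diagrams as a basis, and Lemma 3.1.2 gives **i)**.

For **ii)**, use $(F_j\Delta_{fe})(u)=\Delta_{fe}(E_ju)$ and exchange left and right. ∎

### 3.3. The module of cap diagrams

Fix $\lambda$, and let $N=\mathcal U_\lambda(-,1)$, viewed as an $\mathcal A$-module.

**3.3.1. Proposition.** *The module $N$ satisfies the hypothesis of Lemma 3.1.2 **ii)**. The set $T(v)$ is indexed by the pairs formed by a monomial of $\Lambda$ and a dotted matching of $(v,1)$ with only leftward caps. Each element has the internal degree of the corresponding basis element of Theorem 1.1.4.*

*Proof.* Let $v^\sharp$ be obtained from $v$ by moving all the $F$'s to the left, and let $\sigma_v:v\to v^\sharp$ be the corresponding composite of crossings $\sigma$. We compute in $N(v)$ modulo the elements that factor through a morphism of $\mathcal A$ from $v$ to a shorter word. These elements vanish in $\overline N(v)$.

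Since $\rho$ is invertible in $\mathcal U$, the identity of $E_jF_i$ is a sum of terms factoring through $\sigma$ or through some $\varepsilon x^n$. So $\overline N(v)$ is spanned by $N(v^\sharp)\circ\sigma_v$.

All caps on $v^\sharp$ are leftward. Call one *bad* if its letters occur in the order $E,F$ in $v$. A cap enclosed by a bad cap is bad. If a matching has a bad cap, we can therefore choose one that encloses no other cap. Choose for this matching a reduced diagram which first moves the two ends of that cap to the middle, by a straight diagram $h$, and then applies $\varepsilon'x^n$.

The diagram $h$ involves the last $k$ letters $F$ and the first $l$ letters $E$. In $v$, these $E$'s all precede these $F$'s. So $\sigma_v$ ends with the full crossing of these two groups. By the mates of the braid relation, $h$ slides below this crossing, up to terms that factor in $\mathcal A$ through shorter words.

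The full crossing ends with $\sigma$ on the two middle letters. By Theorem 1.1.4, $\varepsilon'x^n\sigma$ is a combination of bubble multiples of the $\varepsilon x^m$. Hence a diagram with a bad cap contributes zero to $\overline N(v)$.

Let $T(v)$ consist of the elements $bD\circ\sigma_v$, where $b$ is a monomial of $\Lambda$ and $D$ is a dotted basis diagram without bad caps. It spans $\overline N(v)$ and has the stated index set. By Lemma 3.1.2 **i)**, the $t\circ D_c$ span $N(u)$. They are indexed by the monomials and all the dotted matchings of $(u,1)$, as is the basis of Theorem 1.1.4.

It remains to compare degrees. The degree of a diagram without closed components is a sum of contributions of single strands and of pairs of strands. In $D\circ\sigma_v\circ D_c$, no strand crosses itself, and two strands cross twice in only two situations:

- a rightward cap encloses a leftward cap;
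- two leftward caps are disjoint in $u$.

In both situations, the two crossings bound a bigon with oppositely directed sides, which has degree zero. So the degrees agree. In each degree, we have a spanning family of a free module whose cardinality is the rank, and such a family is a basis. ∎

## 4. Non-degeneracy of the 2-category $\mathbf D$

### 4.1. The basis theorem

**4.1.1. Theorem.** *For all words $u,w$ and all $\lambda\in X$, the complex $\mathbf D_\lambda(u,w)$ is connective, with $H_0=\mathcal U_\lambda(u,w)$. Any lifts of the elements of $\mathcal B_{u,w,\lambda}$ define an equivalence of $B_\lambda$-modules*
$$\bigoplus_{\mathcal B_{u,w,\lambda}}B_\lambda\xrightarrow{\ \sim\ }\mathbf D_\lambda(u,w).$$
*In particular, $H_n\mathbf D_\lambda(u,w)\cong\mathcal U_\lambda(u,w)\otimes_\Lambda H_n(B_\lambda)$ for every $n$.*

The proof occupies the rest of this section. For $M\in\mathbf A$, write $M_{\mathcal U}=M\otimes_{\mathcal A}\mathcal U_\lambda$. The next lemma is a standard property of derived localizations, see [Dw].

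**4.1.2. Lemma.** *If $M$ is connective, so is $L_\lambda M$, and $H_0(L_\lambda M)=H_0(M_{\mathcal U})$. If moreover $M_{\mathcal U}=0$, then $L_\lambda M=0$.*

*Proof.* A complex is local exactly when the morphisms (2) act invertibly on its homology, that is when its homology modules are $\mathcal U_\lambda$-modules. So truncations of local complexes are local.

The map $M\to L_\lambda M$ factors through $\tau_{\ge0}L_\lambda M$. Hence $L_\lambda M$ is a retract of this truncation, and it is connective. Base change to $\mathcal U_\lambda$ kills $\mathbf K_\lambda$, so $M_{\mathcal U}\simeq(L_\lambda M)_{\mathcal U}$. Base change also preserves the lowest homology of a connective local complex. Both assertions follow. ∎

This proves the first sentence of the theorem.

### 4.2. Localization of standard modules

Call $M\in\mathbf A$ *null* if $L_\lambda M=0$ for all $\lambda$, and *scalar* if $L_\lambda M\in\langle L_\lambda1\rangle$ for all $\lambda$. Both classes are localizing subcategories. By 1.2.3, null objects form a two-sided ideal, and products of scalar objects are scalar.

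**4.2.1. Lemma.** *The module $\Delta_{F_iE_j}$ is null for $i\ne j$, and scalar for $i=j$. We have $(\Delta_{F_iE_i})_{\mathcal U}\simeq Z_\lambda[1]$, for a module $Z_\lambda$ on which the dots on $F_i$ and $E_i$ act by the same operator $y$. Moreover, $Z_\lambda\cong1\otimes\mathbb K[y]$, with a generator of internal degree $d_i(1-\lambda_i)$.*

*Proof.* The modules $\Delta_{E_jF_i}$ and $\Delta_1$ are representable. So the rank filtration of $F_iE_j$ gives an exact sequence
$$0\to E_jF_i\oplus\delta_{ij}\bigoplus_{n\ge0}1\xrightarrow{(\sigma,\ x^n\eta)}F_iE_j\to\Delta_{F_iE_j}\to0.$$
After localization, the cone of $\sigma$ is zero if $i\ne j$, and a finite sum of shifts of $1$ if $i=j$. This proves the first assertion.

Let $i=j$. Over $\mathcal U_\lambda$, the first map is split surjective; let $Z_\lambda$ be its kernel. Write the elements of its source as $(a,b_0,b_1,\dots)$. By (1), each of the two dots lifts to
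$$(a,b_0,b_1,\dots)\mapsto(ya,\ \varepsilon a,\ b_0,\ b_1,\dots),$$
where $y$ is the corresponding dot on $E_iF_i$. The invertibility of $\rho_{ii,\lambda}$ says that the following coordinates $z_0,z_1,\dots$ identify $Z_\lambda$ with $\bigoplus_{m\ge0}1$:
$$(\varepsilon x^{\lambda_i-1}a,\dots,\varepsilon a,\ b_0,b_1,\dots)\quad\text{if }\lambda_i\ge0,\qquad(b_{-\lambda_i},b_{-\lambda_i+1},\dots)\quad\text{if }\lambda_i\le0.$$
Dots slide along $\varepsilon$, so the two lifts have the same coordinates. They satisfy $(yz)_{m+1}=z_m$. By triangularity, $Z_\lambda$ is free over $\mathbb K[y]$ on the element $(1,0,0,\dots)$. In both cases, this element has degree $d_i(1-\lambda_i)$. ∎

**4.2.2. Lemma.** *The module $\Delta_{F_iE_lE_j}$ is null for all $i,l,j$.*

*Proof.* Lemmas 3.2.1 and 3.2.2 give an exact sequence
$$0\to E_j\Delta_{F_iE_l}\to\Delta_{F_iE_l}E_j\to\Delta_{F_iE_lE_j}\to0,$$
whose first map is induced by $G=(F_i\tau)(\sigma E_l)$. If $l\ne i$, the first two terms are null, and we are done.

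Let $l=i$. The map $G$ commutes with the dot on $F_i$. Indeed, the error term given by (1) contains $(F_i\tau)(\eta E_i)=(\sigma E_i)(E_i\eta)$, which vanishes in $\Delta_{F_iE_i}E_j$. After base change, we thus get a $\mathbb K[y]$-linear map
$$E_jZ_\lambda\to Z_{\lambda+\alpha_j}E_j .$$
Both sides are $E_j\otimes\mathbb K[y]$, so this map is an element of $\mathcal U_\lambda(E_j,E_j)[y]=\Lambda[x,y]$. Since $G$ has degree $-d_ia_{ij}$, Lemma 4.2.1 shows that this element has degree zero. It is therefore a constant $\gamma\in\mathbb K$.

The value at $E_j$ of $H_1\big((\Delta_{F_iE_iE_j})_{\mathcal U}\big)$ is
$$W=\mathbb K[x,y]\otimes\Lambda/(\gamma).$$
The dots on $F_i$ and $E_i$ act on $W$ by $y$, and the dot on $E_j$ acts by $x$.

- If $j\ne i$, the endomorphism $\tau^2=Q_{ij}(y,x)$ factors through $\Delta_{F_iE_jE_i}$, which is null by the first case. So $Q_{ij}(y,x)$ kills $W$. It has an invertible coefficient, so $W=0$.
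- If $j=i$, the crossing $\tau$ acts on $W$ and commutes with the dot on $F_i$. The relation $\tau x_1-x_2\tau=1$ becomes $(y-x)\tau=1$. So $y-x$ is surjective on $W$, and again $W=0$.

Thus $\gamma$ is a unit and $(\Delta_{F_iE_iE_j})_{\mathcal U}=0$. We conclude by Lemma 4.1.2. ∎

**4.2.3. Proposition.** *Let $w$ be a peak of pattern $F^aE^b$. Then $\Delta_w$ is null if $a<b$, and scalar if $a=b$.*

*Proof.* Let $a=1$. The cases $b=1,2$ are the two previous lemmas. If $\Delta_w$ is null, then Lemma 3.2.2 **i)** shows that $\Delta_{wE_j}$ is the cone of a map $E_j\Delta_w\to\Delta_wE_j$, so it is null. This settles $a=1$.

Assume the result for $a$, and let $fe$ have pattern $F^aE^b$ with $b>a$. Then $F_j\Delta_{fe}$ is null. By Lemmas 3.2.2 **ii)** and 3.2.1, its top quotient is $\Delta_{F_jfe}$, and its other summands are
$$\Delta_{fe_S}\,\Delta_{F_je_{S'}}\qquad(S\ne\emptyset).$$
If $S'$ is empty, the first factor is null. If $|S'|\ge2$, the second factor is null. The remaining summands have a common pattern, hence
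$$L_\lambda\Delta_{F_jfe}\simeq\bigoplus_{|S'|=1}L_\lambda\big(\Delta_{fe_S}\Delta_{F_je_{S'}}\big)[1].\tag{7}$$
Here $fe_S$ has pattern $F^aE^{b-1}$. So $\Delta_{F_jfe}$ is null if $b>a+1$, and scalar if $b=a+1$. ∎

Call a peak *balanced* if $a=b$.

**4.2.4. Corollary.** *If $\overline N(v)\ne0$, then $\Delta_{v'}$ is scalar for every word $v'$ with the pattern of $v$. It is null unless $v$ is a product of balanced peaks.*

*Proof.* By Proposition 3.3.1, the word $v$ has a matching with only leftward caps. So it is a product of peaks, and Lemma 3.2.1 factors $\Delta_{v'}$ accordingly.

The $F$'s of the last peak are matched with its $E$'s, so this peak satisfies $a\le b$. If $a<b$, its factor is null. If $a=b$, its factor is scalar, and the remaining peaks are matched among themselves. We conclude by induction. ∎

### 4.3. Proof of Theorem 4.1.1

Write $B=B_\lambda$ and $L=L_\lambda$. By Proposition 3.3.1, the module $N$ has an exhaustive filtration with subquotients $\overline N\otimes_{\mathcal R}\Delta$. The category $\mathcal R$ splits according to patterns. Resolving $\overline N$ by free $\mathcal R$-modules, Corollary 4.2.4 shows that these subquotients are scalar. Since $N$ is local, we get
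$$N\simeq LN\in\langle L1\rangle .$$

The object $L1$ is compact in $\mathbf D_\lambda$, with endomorphism algebra $B$. So the evaluation map $M(1)\otimes_BL1\to M$ is an equivalence for every $M\in\langle L1\rangle$. For $M=N$, this reads
$$\Lambda\otimes_BL1\simeq N,\qquad\text{that is}\qquad\Lambda\otimes_B\mathbf D_\lambda(u,1)\simeq\mathcal U_\lambda(u,1)\ \text{ for all }u.\tag{8}$$

Lift $\mathcal B_{u,1,\lambda}$, and let $C$ be the cone of the resulting map $\bigoplus B\to\mathbf D_\lambda(u,1)$. By (8) and Theorem 1.1.4, we have $\Lambda\otimes_BC=0$. Now $B$ and $C$ are connective and $H_0(B)=\Lambda$. So the lowest homology of $C$ is also that of $\Lambda\otimes_BC$, and $C=0$.

Finally, let $w$ be any word. It has a left adjoint $w^*$ in $\mathcal U=H_0\mathbf D$. Lifting the unit and counit, and bending $w$ down on the left, gives a $B$-linear equivalence $\mathbf D_\lambda(u,w)\simeq\mathbf D_\lambda(w^*u,1)$. Hence $\mathbf D_\lambda(u,w)$ is free on generators of homological degree zero. Any lift of a $\Lambda$-basis of its $H_0$ is then a $B$-basis, by the argument just given. ∎

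## 5. The derived bubble algebra

### 5.1. Euler characteristic

In this section, $\mathbb K=\mathbb C$, the Cartan matrix is symmetric, and $d_i=1$. We take the *geometric parameters*
$$Q_{ij}(s,t)=(s-t)^{m_{ij}}(t-s)^{m_{ji}},\qquad m_{ij}+m_{ji}=-a_{ij}.$$
The morphisms (2) are homogeneous, so $B=B_\lambda$ has an internal grading. We write $\chi$ for the graded Euler characteristic.

**5.1.1. Theorem.** *The homology of $B$ lies in non-negative internal degrees and is finite-dimensional in each of them. For every $\lambda$,*
$$\chi(B)=\prod_{\alpha>0}\big(1-q^{2\operatorname{ht}\alpha}\big)^{-\operatorname{mult}\alpha}.$$
*Moreover, $H_n(B)\ne0$ for some $n>0$.*

We use two known facts about the KLR algebra $R(\beta)$, formed by the morphisms of $\mathcal H$ between words of weight $\beta$.

- The graded characters of its simple modules are linearly independent [KL1, Theorem 3.17].
- It is graded Morita equivalent to a non-negatively graded algebra $R'(\beta)$ with degree zero part $\mathbb C^{n_\beta}$, where $n_\beta=\dim U(\mathfrak n^+)_\beta$ [VV, R2].

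**5.1.2. Characters of peaks.** Set $\Phi(M)=M_{\mathcal U}(1)$. Let $fe$ be a balanced peak with $f=F_{i_1}\cdots F_{i_a}$, and put
$$f^*=E_{i_a}\cdots E_{i_1},\qquad\kappa=\sum_s\lambda_{i_s}+\sum_{s<t}(\alpha_{i_s},\alpha_{i_t}).$$
The nested leftward caps have degree $a+\kappa$, so that
$$\dim_q\overline N(fe)=q^{a+\kappa}\,\chi(\Lambda)\,\dim_q\mathcal H(e,f^*).\tag{9}$$
By Lemma 4.2.1 and (7), the complex $(\Delta_{fe})_{\mathcal U}$ is a direct sum of copies of $1$ placed in homological degree $2a-1$. We claim that
$$\dim_qH_{2a-1}\Phi(\Delta_{fe})=q^{a-\kappa}\,\chi(\Lambda)\,\dim_q\mathcal H(e,f^*).\tag{10}$$

Indeed, each step of (7) removes the first letter $F_j$ and one letter $E_j$. It contributes the factor $q^{1-\lambda_j}/(1-q^2)$ of Lemma 4.2.1, shifted by the degree of the shuffle. In this shuffle, $F_j$ crosses the other $F$'s, and $E_j$ crosses the letters to its right in $e$. The crossings of $F$'s add up to $-\sum_{s<t}(\alpha_{i_s},\alpha_{i_t})$. The crossings of $E$'s and the factors $1/(1-q^2)$ count the basis of $\mathcal H(e,f^*)$. This proves (10).

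For a product of balanced peaks, the formulas (9) and (10) multiply, with a single factor $\chi(\Lambda)$ in each.

**5.1.3. The complex $\Lambda\otimes_B\Lambda$.** By (8), we have $\Phi(N)\simeq\Lambda\otimes_B\Lambda$. This complex is filtered by the $\overline N\otimes_{\mathcal R}\Phi(\Delta)$. By Corollary 4.2.4, only products of balanced peaks contribute.

Consider one peak, whose blocks have weights $-\beta$ and $\beta$. Up to the displayed factors, (9) and (10) are the character of the regular $R(\beta)$-bimodule. By independence of characters, the corresponding $R'(\beta)$-bimodules have the same matrix of graded dimensions as $R'(\beta)$. This is its graded Cartan matrix $C_\beta\in1+q\,\mathrm{Mat}_{n_\beta}(\mathbb Z[[q]])$.

Compute their tensor product with the normalized bar complex relative to the degree zero part. It lies in non-negative internal degrees, is finite-dimensional in each, and has Euler characteristic
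$$\operatorname{tr}\big(C_\beta C_\beta^{-1}C_\beta C_\beta^{-1}\big)=n_\beta .$$
Restoring the internal shift $2a=2\operatorname{ht}\beta$ and the homological degree $2a-1$, the peak contributes $-n_\beta q^{2\operatorname{ht}\beta}$. The same computation applies to several peaks, with the tensor product of the algebras $R'(\beta)$.

Hence $\Lambda\otimes_B\Lambda$ lies in non-negative internal degrees, is finite-dimensional in each, and has degree zero part $\mathbb C$. By the Poincaré–Birkhoff–Witt theorem,
$$\frac{\chi(\Lambda\otimes_B\Lambda)}{\chi(\Lambda)^2}=\sum_{r\ge0}\Big(-\sum_{\beta\ne0}n_\beta q^{2\operatorname{ht}\beta}\Big)^r=\prod_{\alpha>0}\big(1-q^{2\operatorname{ht}\alpha}\big)^{\operatorname{mult}\alpha}.\tag{11}$$

### 5.2. Proof of Theorem 5.1.1

Let $J$ be the fibre of $B\to\Lambda$. By 5.1.3, the homology of $\Lambda\otimes_BJ$ lies in positive internal degrees. We show by induction on $n$ that $H_n(J)$ does too. There is an exact sequence
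$$H_{n+1}(\Lambda\otimes_B\tau_{<n}J)\to H_n(J)\to H_n(\Lambda\otimes_BJ).$$
The complex $\Lambda\otimes_B\tau_{<n}J$ is filtered by shifts of the $(\Lambda\otimes_B\Lambda)\otimes_\Lambda H_m(J)$ with $m<n$. These lie in positive internal degrees by induction, which proves the claim. So $B$ is non-negatively graded, with degree zero part $\mathbb C$.

Set $Y=\mathbb C\otimes_B\Lambda$; it is non-negatively graded, with degree zero part $\mathbb C$. Filter the left factors of $\Lambda\otimes_B\Lambda$ and of $B\otimes_B\Lambda=\Lambda$ by internal degree. The associated graded complexes are $\Lambda\otimes Y$ and $B\otimes Y$. By induction on the internal degree, first $Y$ and then $B$ have finite-dimensional homology in each degree. Moreover,
$$\chi(\Lambda\otimes_B\Lambda)=\chi(\Lambda)\chi(Y),\qquad\chi(\Lambda)=\chi(B)\chi(Y).$$
Together with (11), this gives the formula for $\chi(B)$.

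Let $m_n$ be the number of positive roots of height $n$, counted with multiplicity. We have $\chi(\Lambda)=\prod_{n\ge1}(1-q^{2n})^{-|I|}$. So $B\simeq\Lambda$ would force $m_n=|I|$ for all $n$. We rule this out.

Suppose first that the Cartan matrix has an indefinite component. This component has rank at least two. All the root lattice points in some non-empty open cone of its span are then positive roots [K, Theorem 4.3 and Lemma 5.3]. So $m_n$ is unbounded.

Otherwise, all components are finite or untwisted affine. Let $n$ be a large common multiple of the heights of the null roots. No real root has height $n$. An affine component with $k$ vertices contributes $k-1$ to $m_n$ [K, Proposition 6.3 and Corollary 7.4]. So $m_n<|I|$. ∎

## References

[Ab] F. Abellán, *Free bifibrations of (∞,2)-categories, 2-simplicial objects and the walking adjunction*, arXiv:2609.17282.

[B] J. Brundan, *On the definition of Kac–Moody 2-category*, Math. Ann. 364 (2016).

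[BE] J. Brundan, A. Ellis, *Super Kac–Moody 2-categories*, Proc. London Math. Soc. 115 (2017).

[BWW] J. Brundan, W. Wang, B. Webster, *Categorification of quasi-split iquantum groups*, arXiv:2505.22929.

[DLL] Z. Di, L. Li, L. Liang, *Representations of generalized linear Reedy categories and abelian model structures*, arXiv:2601.01187.

[DPP] R. Dawson, R. Paré, D. Pronk, *Adjoining adjoints*, Adv. Math. 178 (2003).

[DS] G. Dalezios, J. Šťovíček, *Linear Reedy categories, quasi-hereditary algebras and model structures*, arXiv:2409.06823.

[Du] B. Dupont, *Rewriting modulo isotopies in Khovanov–Lauda–Rouquier's categorification of quantum groups*, arXiv:1907.09901.

[Dw] W. Dwyer, *Noncommutative localization in homotopy theory*, London Math. Soc. Lecture Note Ser. 330 (2006).

[K] V. Kac, *Infinite dimensional Lie algebras*, third edition, Cambridge University Press, 1990.

[KL1] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).

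[KL3] M. Khovanov, A. Lauda, *A categorification of quantum sl(n)*, Quantum Topol. 1 (2010).

[L] J. Lurie, *Higher Algebra*, 2017.

[NR] A. Neeman, A. Ranicki, *Noncommutative localisation in algebraic K-theory I*, Geom. Topol. 8 (2004).

[R1] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.

[R2] R. Rouquier, *Quiver Hecke algebras and 2-Lie algebras*, Algebra Colloq. 19 (2012).

[RR] L. Riva, M. Rovelli, *Zigzags and free adjunctions*, arXiv:2510.05371.

[RV] E. Riehl, D. Verity, *Homotopy coherent adjunctions and the formal theory of monads*, Adv. Math. 286 (2016).

[VV] M. Varagnolo, E. Vasserot, *Canonical bases and KLR-algebras*, J. Reine Angew. Math. 659 (2011).

[W] B. Webster, *Unfurling Khovanov–Lauda–Rouquier algebras*, arXiv:1603.06311.
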